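\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
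\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\title{Bari basis property for $n\times n$ Dirac-type operators\\
with summable potentials and arbitrary boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the operator $L_U(Q)$ generated in $L^2([0,1];\bC^n)$ by the problem
\[
 -iB^{-1}y'+Q(x)y=\la y,\qquad Cy(0)+Dy(1)=0,
\]
where $B$ is real, diagonal and invertible, and $Q$ is summable and
off-diagonal. For $Q-Q^*\in L^2$ we prove, without any regularity assumption on
the boundary conditions, that the root vectors form a Bari basis with
parentheses of bounded size if and only if $L_U(0)$ is self-adjoint.

We also determine the admissible potentials. If $B$ has just two eigenvalues,
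of opposite signs, and the boundary conditions are strictly regular, then for
every $Q\in L^1$
\[
 \text{the root vectors form a Bari basis}\quad\Longleftrightarrow\quad
 L_U(0)=L_U(0)^*\ \text{ and }\ Q-Q^*\in L^2 .
\]
More generally, they are $\ell^r$-close to the biorthogonal system,
$1<r<\infty$, exactly when $L_U(0)$ is self-adjoint and the Fourier transform of
$Q-Q^*$ lies in $L^r$. For $r\le1$ such closeness forces $L_U(Q)=L_U(Q)^*$.
These results strengthen A.\,A.~Lunyov's criterion for strictly regular
$2\times2$ problems.
\end{abstract}

\tableofcontents

\section{Introduction}

The object of this paper is the first order system
\begin{equation}\label{eq:sys}
 \cL_Qy:=-iB^{-1}y'+Q(x)y=\la y,\qquad y(x)\in\bC^n,\quad x\in[0,1].
\end{equation}
Here $B=\diag(b_1,\dots,b_n)$ with $b_j\in\bR\setminus\{0\}$. The potential $Q$
is always assumed summable and \emph{off-diagonal}, which means that $Q_{jl}=0$
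whenever $b_j=b_l$. An important special case, which includes the Dirac system,
is
\begin{equation}\label{eq:two}
 B=\diag(b_-I_{n_-},\,b_+I_{n_+}),\qquad b_-<0<b_+ .
\end{equation}
We impose the boundary conditions
\begin{equation}\label{eq:bc}
 U(y):=Cy(0)+Dy(1)=0,\qquad C,D\in\bC^{n\times n},\quad \rank(C\ D)=n,
\end{equation}
and let $L_U(Q)$ be the operator in $\fH:=L^2([0,1];\bC^n)$ given by $\cL_Q$ on
the set of absolutely continuous $y$ with $\cL_Qy\in\fH$ and $U(y)=0$.

Conditions \eqref{eq:bc} are \textbf{self-adjoint} if $L_U(0)$ is self-adjoint,
that is, if $CBC^*=DBD^*$. Let $\Pi_\pm$ be the projections onto the positive
and negative spectral subspaces of $B$. The conditions are \textbf{regular} if
both $C\Pi_++D\Pi_-$ and $C\Pi_-+D\Pi_+$ are invertible. They are
\textbf{strictly regular} if, in addition, the eigenvalues of $L_U(0)$, counted
with multiplicity, are uniformly separated after finitely many are removed.

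The last two notions go back to G.\,D.~Birkhoff and R.\,E.~Langer \cite{BL}. For
$n=2$ and $Q\in L^2$, the Riesz basis property of regular problems (in general,
with parentheses) was proved by P.~Djakov and B.~Mityagin \cite{DM10,DM12}. Their
proof rests on the quadratic closeness of the spectral projections of $L_U(Q)$
and $L_U(0)$; see also \cite{MP}. Summable potentials were treated by
A.\,M.~Savchuk and A.\,A.~Shkalikov \cite{SS} and by A.\,A.~Lunyov and
M.\,M.~Malamud \cite{LM16}, and $n\times n$ systems in \cite{LM21,Sh}. Recently
B.~Mityagin and P.~Siegl \cite{MS} reached a class of distributional potentials.
In the converse direction, A.~Minkin \cite{Mi} showed that for scalar
differential operators with bounded multiplicities the Riesz basis property
implies regularity. From this theory we shall use two facts, both valid for
$Q\in L^1$.
\begin{itemize}
\item[(F1)] For regular boundary conditions the root vectors of $L_U(Q)$ are
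complete in $\fH$ (M.\,M.~Malamud and L.\,L.~Oridoroga \cite{MO}; see also
\cite{LM21}).
\item[(F2)] For strictly regular boundary conditions all but finitely many
eigenvalues of $L_U(Q)$ are algebraically simple \cite{LM16,LM21}.
\end{itemize}

A basis $\{f_k\}$ is a \textbf{Bari basis} if $\sum\|f_k-e_k\|^2<\infty$ for some
orthonormal basis $\{e_k\}$; see \cite{Ba} and \cite[Chapter VI]{GK}. For
Dirac-type operators this property was first examined in \cite{LM20}, under an
additional assumption on $B$ or on the boundary conditions. The strongest result
known to us is due to Lunyov. It uses the notion of a Bari $\ell^r$-sequence,
recalled in Definition~\ref{def:seq}.

\begin{theorem}[\cite{Lu}]\label{th:Lu}
Let $n=2$, $b_1<0<b_2$, $Q\in L^p$ with $1\le p\le2$, and let the boundary
conditions be strictly regular. Then the normalized root vectors of $L_U(Q)$ form
a Bari $\ell^{p'}$-sequence, $1/p+1/p'=1$, if and only if the boundary conditions
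are self-adjoint. For $p=2$ this is a criterion of the Bari basis property.
\end{theorem}

This theorem leaves two questions open. The first is what happens for larger
systems and for other boundary conditions, such as periodic or irregular ones.
The second is which summable potentials give a Bari basis. We answer them as
follows. Parentheses are always of bounded size, see Definition~\ref{def:par}.

\begin{theorem}\label{th:intro}
\textbf{(i)} Let $n$, $B$ and the conditions \eqref{eq:bc} be arbitrary, and let
$Q-Q^*\in L^2$. Then the root vectors of $L_U(Q)$ form a Bari basis with
parentheses if and only if $CBC^*=DBD^*$.

\textbf{(ii)} Let $B$ have the form \eqref{eq:two}, let the conditions
\eqref{eq:bc} be strictly regular, and let $Q\in L^1$. Then the normalized root
vectors of $L_U(Q)$ form a Bari basis if and only if
\begin{equation}\label{eq:crit}
 CBC^*=DBD^*\qquad\text{and}\qquad Q-Q^*\in L^2 .
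\end{equation}

\textbf{(iii)} Let $B$ have the form \eqref{eq:two}, let the conditions
\eqref{eq:bc} be arbitrary, and let $Q-Q^*\in L^p$ for some $p>1$. Then
\eqref{eq:crit} is necessary and sufficient for the root vectors to form a Bari
basis with parentheses.
\end{theorem}

Part (ii) goes beyond Theorem~\ref{th:Lu} already for the $2\times2$ Dirac
operator. Together with the Riesz basis theorem of \cite{LM16,LM21} it shows that
the potential alone can destroy the Bari property.

\begin{corollary}
Let $B$ have the form \eqref{eq:two} and let the boundary conditions be
self-adjoint and strictly regular. If $Q-Q^*\notin L^2$, then the normalized root
vectors of $L_U(Q)$ form a Riesz basis which is not a Bari basis.
\end{corollary}

\section{Definitions and formulations of the main results}

Throughout, $\ell^r$ with $r=\infty$ stands for $c_0$. The following definition
is taken from \cite{Lu}, where $r\ge2$.

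\begin{definition}\label{def:seq}
Let $0<r\le\infty$. A complete minimal sequence $\{f_k\}$ of unit vectors is a
\textbf{Bari $\ell^r$-sequence} if $\{\|f_k-g_k\|\}\in\ell^r$, where $\{g_k\}$ is
the biorthogonal sequence.
\end{definition}

By \cite[Theorem VI.3.2]{GK}, Bari $\ell^2$-sequences are exactly the normalized
Bari bases. A \emph{normalized system of root vectors} is a union of bases of the
root subspaces consisting of unit vectors.

\begin{definition}\label{def:par}
The root vectors of $L=L_U(Q)$ form a \textbf{Bari $\ell^r$-sequence with
parentheses} if the spectrum of $L$ is discrete and splits into finite groups
$\sigma_k$, with Riesz projections $P_k$, such that:
\begin{itemize}
\item[(a)] the diameters of $\sigma_k$ and the ranks of $P_k$ are bounded;
\item[(b)] the union of suitable bases of the spaces $E_k:=\ran P_k$ is a Bari
$\ell^r$-sequence.
\end{itemize}
For $r=2$ we speak of a \textbf{Bari basis with parentheses}.
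\end{definition}

If the algebraic multiplicities are bounded, a Bari $\ell^r$-sequence of root
vectors is the special case in which every $\sigma_k$ is a single point.

\begin{lemma}\label{lem:proj}
Under (a), condition (b) holds if and only if the root vectors are complete and
the numbers $\delta_k:=\|P_k-P_k^*\|$ form a sequence in $\ell^r$.
\end{lemma}

\begin{proof}
If $\{f_{kj}\}_j$ is an orthonormal basis of $E_k$, the vectors
$g_{kj}=P_k^*f_{kj}$ form the biorthogonal system, and
$\|f_{kj}-g_{kj}\|\le\delta_k$. Conversely, (b) gives
$P_k=\sum_j(\cdot,g_{kj})f_{kj}$, whence $\delta_k\le2\sum_j\|f_{kj}-g_{kj}\|$.
\end{proof}

Put $V:=(Q-Q^*)/(2i)$. For $v\in L^1[0,1]$ let
$\wh v(\tau)=\int_0^1v(x)e^{i\tau x}dx$, and set
\[
 \cF_r:=\{v\in L^1[0,1]:\ \wh v\in L^r(\bR)\},\qquad 1<r\le\infty .
\]
Matrix functions are treated entrywise. Then $\cF_2=L^2$ and $\cF_\infty=L^1$,
and $L^p\subset\cF_{p'}$ for $1\le p\le2$ by the Hausdorff--Young inequality. In
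view of (F2), our first result therefore contains Theorem~\ref{th:Lu}.

\begin{theorem}\label{th:A}
Let $n$, $B$, $Q\in L^1$ and the conditions \eqref{eq:bc} be arbitrary.

\textbf{(i)} If the root vectors of $L_U(Q)$ form a Bari $c_0$-sequence with
parentheses, then the boundary conditions are self-adjoint.

\textbf{(ii)} If the boundary conditions are self-adjoint and $V\in\cF_r$,
$1<r\le\infty$, then the root vectors form a Bari $\ell^r$-sequence with
parentheses. If the conditions are also strictly regular, every normalized system
of root vectors is a Bari $\ell^r$-sequence.
\end{theorem}

To state the converse of (ii), let
$\cU:=\{\xi=(\xi_0,\xi_1)\in\bC^{2n}:C\xi_0+D\xi_1=0\}$. Consider the following
algebraic condition.
\begin{itemize}
\item[\textbf{(T)}] If $(X_0)_{jl}=0$ for $b_j\ge b_l$, if $(X_1)_{jl}=0$ for
$b_j\le b_l$, and if
$\langle X_0\xi_0,\wt\xi_0\rangle+\langle X_1\xi_1,\wt\xi_1\rangle=0$ for all
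$\xi,\wt\xi\in\cU$, then the $n\times n$ matrices $X_0$ and $X_1$ vanish.
\end{itemize}
For example, periodic and antiperiodic conditions satisfy (T) for every $B$,
since for them the identity says that $X_0+X_1=0$.

\begin{theorem}\label{th:B}
Let $1<r<\infty$ and $Q\in L^1$. Suppose that $B$ has the form \eqref{eq:two} or
that \textup{(T)} holds.

\textbf{(i)} Let the boundary conditions be strictly regular. Then some
(equivalently, every) normalized system of root vectors of $L_U(Q)$ is a Bari
$\ell^r$-sequence if and only if the boundary conditions are self-adjoint and
$V\in\cF_r$.

\textbf{(ii)} Let the boundary conditions be arbitrary, and let $V\in\cF_s$ for
some $s<\infty$. Then the root vectors form a Bari $\ell^r$-sequence with
parentheses if and only if the boundary conditions are self-adjoint and
$V\in\cF_r$.
\end{theorem}

Example~\ref{ex:cancel} shows that (T) cannot be omitted. The remaining values of
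$r$ are covered by a rigidity statement.

\begin{theorem}\label{th:C}
Let $0<r\le1$, and let $n$, $B$, $Q\in L^1$ and \eqref{eq:bc} be arbitrary. The
root vectors of $L_U(Q)$ form a Bari $\ell^r$-sequence with parentheses if and
only if $L_U(Q)$ is self-adjoint.
\end{theorem}

\begin{remark}
We do not know whether the assumption $V\in\cF_s$ in Theorem~\ref{th:B}(ii) can
be dropped. Irregular problems with unbounded algebraic multiplicities fall
outside Definition~\ref{def:par}. For conditions that are not strictly regular we
do not decide when the parentheses can be removed.
\end{remark}

Let us outline the proofs. In \cite{Lu} necessity is derived from explicit
eigenvectors of $L_U(0)$ and from Weyl's equidistribution theorem. We instead
expand oscillating test functions with prescribed boundary values in root
vectors. This yields Theorems~\ref{th:A}(i) and~\ref{th:C}. For
Theorem~\ref{th:A}(ii) we compare $L_U(Q)$ directly with its adjoint. Here we
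borrow from \cite{LM20} the idea of estimating fundamental matrices by the
maximal Fourier transform and applying the Carleson--Hunt theorem. For
Theorem~\ref{th:B}(i) we show that the commutator of the resolvent with its
adjoint is small, and then recover $V$ from it by a Neumann series that converges
both in $L^1$ and in $\cF_r$. This step works in a Wiener algebra, a device
familiar from inverse problems with summable potentials \cite{AHM}.

\section{Boundary forms and solutions of the system}\label{sec:prel}

We write $(y,z)=\int_0^1\langle y,z\rangle\,dx$ whenever the integral exists,
$\|\cdot\|$ for the norm of $\fH$, and $\|Y\|_{\AC}=\|Y\|_\infty+\|Y'\|_1$. Also,
$\varrho(\tau):=(1+|\tau|)^{-1}$. Constants implied by $\lesssim$ and $O(\cdot)$
never depend on the real parameter $\tau$ or on the index $k$.

Let $\Gamma y=(y(0),y(1))$. For $\xi\in\bC^{2n}$ put
$\xi^{\rm in}=\Pi_+\xi_0+\Pi_-\xi_1$ and $\xi^{\rm out}=\Pi_-\xi_0+\Pi_+\xi_1$,
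and define
\begin{equation}\label{eq:form}
 [\xi,\wt\xi]:=\langle B^{-1}\xi_1,\wt\xi_1\rangle-\langle B^{-1}\xi_0,\wt\xi_0\rangle
 =\langle|B|^{-1}\xi^{\rm out},\wt\xi^{\rm out}\rangle
 -\langle|B|^{-1}\xi^{\rm in},\wt\xi^{\rm in}\rangle .
\end{equation}
For absolutely continuous $y,z$, integration by parts gives
\begin{gather}
 (\cL_Qy,z)-(y,\cL_{Q^*}z)=-i[\Gamma y,\Gamma z],\label{eq:green}\\
 \omega(y,z):=(\cL_Qy,z)-(y,\cL_Qz)=2i(Vy,z)-i[\Gamma y,\Gamma z].\label{eq:omega}
\end{gather}
As is well known, $L_U(Q)^*$ is generated by $\cL_{Q^*}$, with $\cU$ replaced by
its orthogonal complement with respect to \eqref{eq:form}. Since $\dim\cU=n$, the
boundary conditions are self-adjoint exactly when the form \eqref{eq:form}
vanishes on $\cU$. In that case $L_U(Q)^*=L_U(Q^*)$, and by \eqref{eq:form} both
$\xi\mapsto\xi^{\rm in}$ and $\xi\mapsto\xi^{\rm out}$ map $\cU$ bijectively onto
$\bC^n$. In particular, \emph{self-adjoint conditions are regular}.

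For a summable off-diagonal matrix $W$ put
\[
 \cM_W(\tau):=\sum_{j,l}\max_{0\le x\le1}
 \Bigl|\int_0^xW_{jl}(t)e^{i(b_l-b_j)\tau t}dt\Bigr|,\qquad\tau\in\bR .
\]
If $W\in C^1$, then $\cM_W=O(\varrho)$. Hence $\cM_W(\tau)\to0$ as
$|\tau|\to\infty$ for every $W$. Integrating by parts we get
\begin{equation}\label{eq:parts}
 \Bigl|\int_0^x\langle We^{iB\tau t}Y,e^{iB\tau t}\wt Y\rangle\,dt\Bigr|
 \lesssim\cM_W(\tau)\|Y\|_{\AC}\|\wt Y\|_{\AC},
\end{equation}
and likewise $\cM_W(\tau)\lesssim\cM_W(t)$ when $|\tau-t|$ is bounded. The
Carleson--Hunt theorem \cite[Chapter 6]{Gr} states that the maximal operator of
partial Fourier integrals is bounded in $L^r(\bR)$ for $1<r<\infty$. Applied to
$\wh W$, it gives
\begin{equation}\label{eq:CH}
 \|\cM_W\|_{L^r(\bR)}\lesssim\|\wh W\|_{L^r(\bR)},\qquad1<r<\infty .
\end{equation}

Let $\Phi_Q(x,\la)$ be the fundamental matrix of \eqref{eq:sys} with
$\Phi_Q(0,\la)=I$. For $n=2$, estimates like \eqref{eq:Phi} below appear in
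\cite{LM20}.

\begin{lemma}\label{lem:Phi}
Let $\la=\tau+i\nu$, $|\nu|\le h$, and $Z_Q:=e^{-iB\tau x}\Phi_Q(x,\la)$. Then
$\|Z_Q^{\pm1}\|_{\AC}\lesssim1$. If $\nu=0$, then
$\|Z_Q^{\pm1}-I\|_{\AC}\lesssim\|Q\|_1$. For any two potentials,
\begin{equation}\label{eq:Phi}
 \|\Phi_Q(\cdot,\la)^{\pm1}-\Phi_{\wt Q}(\cdot,\la)^{\pm1}\|_\infty
 \lesssim\cM_{Q-\wt Q}(\tau).
\end{equation}
The constants depend only on $B$, $h$ and a bound for the $L^1$-norms of the
potentials.
\end{lemma}

\begin{proof}
We have $Z_Q'=-B(\nu+ie^{-iB\tau x}Qe^{iB\tau x})Z_Q$, so the first two claims
follow from Gronwall's inequality. For the third, apply \eqref{eq:parts} to
\[
 \Phi_Q^{-1}\Phi_{\wt Q}-I
 =\int_0^xZ_Q^{-1}e^{-iB\tau t}\,iB(Q-\wt Q)\,e^{iB\tau t}Z_{\wt Q}\,dt.\qedhere
\]
\end{proof}

The next lemma is a Bernstein-type inequality, in the spirit of V.\,A.~Il'in's
``anti-a priori'' estimates for root functions. It involves no boundary
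conditions.

\begin{lemma}\label{lem:bern}
Let $E$ be a space of absolutely continuous functions, invariant under $\cL_Q$,
with $\dim E\le m$. Suppose that the spectrum of $T=\cL_Q|_E$ lies in the disc
$|\mu-\tau|\le d$, where $\tau\in\bR$ and $d\ge1$. Then, with constants depending
only on $B$, $Q$ and $m$,
\begin{equation}\label{eq:bern}
 \|f\|_\infty\lesssim d^{1/2}\|f\|,\qquad\|(T-\tau)f\|\lesssim d\,\|f\|,\qquad f\in E .
\end{equation}
Moreover, if $\dist(\mu,\sigma(T))\gtrsim d+|\mu-\tau|$, then
$\|(T-\mu)^{-1}\|\lesssim(d+|\mu-\tau|)^{-1}$.
\end{lemma}

\begin{proof}
Consider functions $\gamma=q/p$, where $p$ is a monic polynomial of degree $m$
with zeros in $|z|\le1$, and $q$ is a $\bC^n$-valued polynomial of degree less
than $m$. If $\oint_{|z|=2}e^{iBzs}\gamma(z)\,dz=0$ for $s\in[0,1]$, then
differentiation at $s=0$ shows that all Laurent coefficients of $\gamma$ at
infinity vanish. The pairs $(p,q)$ with $\max_{|z|=2}|\gamma|=1$ form a compact
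set. Hence
\begin{equation}\label{eq:model}
 \max_{|z|=2}|\gamma(z)|\lesssim
 \Bigl\|\oint_{|z|=2}e^{iBzs}\gamma(z)\,dz\Bigr\|_{L^2([0,1],\,ds)} .
\end{equation}

Fix a small $\eps>0$. Split $[0,1]$ into intervals $I=[a,a+1/N]$, where
$d\le N\lesssim d$ and $\int_I|Q|\le\eps$. Put
$\Phi_a(x,\mu)=\Phi_Q(x,\mu)\Phi_Q(a,\mu)^{-1}$ and $f_\mu=(\mu-T)^{-1}f$. The
function $f_\mu-\Phi_a(\cdot,\mu)f_\mu(a)$ solves $(\cL_Q-\mu)y=-f$, $y(a)=0$, so
it is entire in $\mu$. With $\mu=\tau+Nz$ and $\gamma(z)=Nf_\mu(a)$ this gives
\[
 (T-\tau)^jf(x)=\frac1{2\pi i}\oint_{|z|=2}(Nz)^j\,\Phi_a(x,\mu)\gamma(z)\,dz,
 \qquad j=0,1 .
\]
The function $\gamma$ is of the kind considered above. By Gronwall's inequality,
\[
 \Phi_a(a+s/N,\mu)=e^{iB\tau s/N}\bigl(e^{iBzs}+O(\eps)\bigr),
 \qquad s\in[0,1],\quad|z|=2 .
\]
For small $\eps$, \eqref{eq:model} therefore yields
$\max|\gamma|\lesssim N^{1/2}\|f\|_{L^2(I)}$. Consequently
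$|(T-\tau)^jf|\lesssim N^{j+1/2}\|f\|_{L^2(I)}$ on $I$, and \eqref{eq:bern}
follows on summing over $I$. The last claim follows from \eqref{eq:bern} and the
inequality $\|S^{-1}\|\le\|S\|^{\dim E-1}/|\det S|$ for $S=T-\mu$.
\end{proof}

\begin{lemma}\label{lem:Psi}
For large $\Im\mu>0$ and each $c\in\bC^n$, the equation $\cL_Qy=\mu y$ has a
unique solution $y=\Psi(\cdot,\mu)c$ with $(\Gamma y)^{\rm in}=c$. It is analytic
in $\mu$, and $(\Gamma y)^{\rm out}=\Theta(\mu)c$, where $\Theta(\mu)\to0$ as
$\Im\mu\to+\infty$ uniformly in $\Re\mu$.
\end{lemma}

\begin{proof}
Let $x_j=0$ if $b_j>0$ and $x_j=1$ otherwise. The problem is equivalent to
\[
 y_j(x)=e^{ib_j\mu(x-x_j)}c_j-ib_j\int_{x_j}^xe^{ib_j\mu(x-t)}(Qy)_j(t)\,dt,
 \qquad1\le j\le n .
\]
The norm of the integral operator in $C[0,1]$ is at most a constant times
$\max_j\sup_x\int_0^1e^{-|b_j|\,|x-t|\Im\mu}|Q(t)|\,dt$, which tends to zero. All
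claims follow from the Neumann series.
\end{proof}

\section{Bari $c_0$-property and self-adjointness of the boundary conditions}
\label{sec:nec}

In this section the boundary conditions are arbitrary, and the root vectors of
$L=L_U(Q)$ form a Bari $c_0$-sequence with parentheses. Thus $\delta_k\to0$. The
norms $\|P_k\|=(1+\delta_k^2)^{1/2}$ are then bounded. We put $E_k^*:=\ran P_k^*$.

\begin{lemma}\label{lem:strip}
The spectrum of $L$ lies in a horizontal strip.
\end{lemma}

\begin{proof}
Let $\la\in\sigma_k$ with $h=\Im\la$ large, and let $f=\Psi(\cdot,\la)c$ be a unit
eigenvector. Put $g=P_k^*f$, so that $(f,g)=1$ and $\|g\|\lesssim1$. For
$\mu\notin\sigma_k$ let $g_\mu=(L^*|_{E_k^*}-\bar\mu)^{-1}g$. By \eqref{eq:green}
and \eqref{eq:form},
\[
 (\Psi(\cdot,\mu)c,g)
 =i\langle|B|^{-1}\Theta(\mu)c,(\Gamma g_\mu)^{\rm out}\rangle
 -i\langle|B|^{-1}c,(\Gamma g_\mu)^{\rm in}\rangle .
\]
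The last term is a rational function of $\mu$ with poles in $\sigma_k$, and it
vanishes at infinity. Divide by $2\pi i(\mu-\la)$ and integrate over the circle
$|\mu-\la|=h/2$, which encloses $\sigma_k$. The left side gives $1$ and the last
term gives $0$.

Lemma~\ref{lem:bern} with $\tau=\Re\la$ and $d=2h$ shows that
$|c|\lesssim h^{1/2}$, and that $|\Gamma g_\mu|\lesssim h^{-1/2}$ on the circle.
Hence $1\lesssim\sup_{\Im\mu\ge h/2}|\Theta(\mu)|$, and Lemma~\ref{lem:Psi} bounds
$h$. The same argument for $L^*$ bounds $\Im\la$ from below.
\end{proof}

Let $\tau_k$ be the real part of some point of $\sigma_k$. By
Lemmas~\ref{lem:strip} and~\ref{lem:bern},
\begin{equation}\label{eq:Ek}
 \|f\|_\infty+\|(L-\tau_k)f\|\lesssim\|f\|,\qquad
 \|(L-\mu)^{-1}f\|\lesssim|\mu-\tau_k|^{-1}\|f\|,\qquad f\in E_k .
\end{equation}
The second bound holds for large $|\mu-\tau_k|$, the inverse being taken in
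$E_k$. If $|\tau-\tau_k|\le1$ and we write $f=\Phi_Q(\cdot,\tau)a$, then
$a'=i\Phi_Q^{-1}B(L-\tau)f$. Since $(L-\tau)f\in E_k$, we obtain
\begin{equation}\label{eq:lip}
 \|a\|_\infty+\|a'\|_\infty\lesssim\|f\|,\qquad
 \|e^{-iB\tau x}f\|_{\AC}\lesssim\|f\| .
\end{equation}
The same estimates hold for $L^*$, $E_k^*$ and $\Phi_{Q^*}$.

\begin{lemma}\label{lem:eta}
\textbf{(i)} The number of $k$ with $|\tau_k-\tau|\le1$ is bounded uniformly in
$\tau\in\bR$.

\textbf{(ii)} The numbers
$\eta_k:=\max\{\|(L-\tau_k)f-(L^*-\tau_k)P_k^*f\|:f\in E_k,\ \|f\|=1\}$ tend to
zero.
\end{lemma}

\begin{proof}
(i) For these $k$ take unit vectors $f_k=\Phi_Q(\cdot,\tau)a_k\in E_k$. By
\eqref{eq:lip} the $a_k$ lie in a compact subset of $C[0,1]$ independent of
$\tau$. They are uniformly separated, because
$\|a_k-a_j\|_\infty\gtrsim\|f_k-f_j\|\ge\|P_k\|^{-1}$ for $j\ne k$. So their
number is bounded.

(ii) By (i), $|\tau_k|\to\infty$. Hence $\Phi_Q(x,\tau_k)$ and
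$\Phi_{Q^*}(x,\tau_k)$ both equal $e^{iB\tau_kx}+o(1)$ uniformly in $x$. Take unit
vectors $f_k\in E_k$ and write
\[
 f_k=\Phi_Q(\cdot,\tau_k)a_k,\qquad(L-\tau_k)f_k=\Phi_Q(\cdot,\tau_k)\alpha_k .
\]
By \eqref{eq:lip}, every subsequence has a further subsequence along which
$a_k\to a$ and $\alpha_k\to\alpha$ uniformly. Since
$a_k'=i\Phi_Q^{-1}B\Phi_Q\alpha_k$, we get $a'=iB\alpha$. Apply the same argument
to $P_k^*f_k$, $L^*$ and $\Phi_{Q^*}$. It gives limits $a_*$ and $\alpha_*$ with
$a_*'=iB\alpha_*$. As $\|f_k-P_k^*f_k\|\le\delta_k\to0$, we have $a=a_*$.
Therefore $\alpha=\alpha_*$, which proves (ii).
\end{proof}

Put $\varrho_k:=\varrho(\tau-\tau_k)$ and
$\delta^\sharp(\tau):=\sum_k\delta_k\varrho_k^2$. By Lemma~\ref{lem:eta}(i),
$\sum_k\varrho_k^2\lesssim1$. H\"older's inequality then shows that
$\delta^\sharp\in L^r(\bR)$ if $\{\delta_k\}\in\ell^r$ and $1\le r<\infty$.

\begin{lemma}\label{lem:exp}
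Let $u\in\dom L$ and $|\mu-\tau|\lesssim1$. Suppose that $w=(L-\mu)u$ is
absolutely continuous and
$\|u\|+\|w\|_\infty+\|(\cL_Q-\tau)w\|_1\lesssim1$. Then
$\|P_ku\|_\infty\lesssim\varrho_k^2$, the series $u=\sum_kP_ku$ converges
uniformly, and
\begin{equation}\label{eq:pars}
 (y,u)=\sum_k(P_ky,P_ku)+O\bigl(\|y\|\,\delta^\sharp(\tau)\bigr),\qquad y\in\fH .
\end{equation}
The same holds for $L^*$ and $P_k^*$.
\end{lemma}

\begin{proof}
For the first claim we may assume that $|\tau-\tau_k|$ is large. Any $g\in E_k^*$
then equals $(L^*-\tau)g_1$ with $g_1\in E_k^*$ and
$\|g_1\|_\infty\lesssim\varrho_k\|g\|$. By \eqref{eq:green},
$|(w,g)|\lesssim\varrho_k\|g\|$. Hence $\|P_kw\|\lesssim\varrho_k$, and
\eqref{eq:Ek} gives $\|P_ku\|_\infty\lesssim\varrho_k^2$.

Let $R$ be the resolvent of $L$ at a fixed point. By \eqref{eq:Ek} the series
$\sum_kR^2P_k$ converges in norm. By completeness of the root vectors its sum is
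$R^2$. Therefore $\bigcap_k\ker P_k=\{0\}$ and, on taking adjoints,
$\bigcap_k\ker P_k^*=\{0\}$. It follows that $u=\sum_kP_ku$. Finally,
$(y,P_ku)=(P_k^*y,P_ku)=(P_ky,P_ku)+O(\delta_k\varrho_k^2\|y\|)$. The proof for
$L^*$ is the same.
\end{proof}

Lemma~\ref{lem:exp} applies, with $\mu=\tau$, to every $u=\Phi_Q(\cdot,\tau)a$
such that $\|a\|_{C^2}\lesssim1$ and $\Gamma u\in\cU$. Indeed,
\[
 w=-iB^{-1}\Phi_Qa',\qquad
 (\cL_Q-\tau)w=-B^{-2}\Phi_Qa''-i(QB^{-1}-B^{-1}Q)\Phi_Qa' .
\]
Fix a real smooth function $\chi$ which equals $1$ on $[0,1/4]$ and $0$ on
$[1/2,1]$. For $\xi\in\cU$ we shall use the test function
\begin{equation}\label{eq:uxi}
 u_\xi(x,\tau):=\Phi_Q(x,\tau)
 \bigl(\chi(x)\xi_0+\chi(1-x)\Phi_Q(1,\tau)^{-1}\xi_1\bigr),\qquad\Gamma u_\xi=\xi .
\end{equation}

Next, let $f\in E_k$ and $\phi\in\dom L$. Subtract the identity
$((L^*-\tau_k)P_k^*f,\phi)-(P_k^*f,(L-\tau_k)\phi)=0$ from
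$\omega(f,\phi)=((L-\tau_k)f,\phi)-(f,(L-\tau_k)\phi)$. This gives
\begin{equation}\label{eq:key}
 |\omega(f,\phi)|\le\bigl(\eta_k\|\phi\|+\delta_k\|(L-\tau_k)\phi\|\bigr)\|f\| .
\end{equation}

\begin{proposition}\label{prop:sa}
Under the assumptions of this section the boundary conditions are self-adjoint.
\end{proposition}

\begin{proof}
Let $\xi,\wt\xi\in\cU$, $u=u_\xi(\cdot,\tau)$ and $\wt u=u_{\wt\xi}(\cdot,\tau)$.
By \eqref{eq:omega} the form $\omega$ is bounded in the uniform norm. Hence
$\omega(u,\wt u)=\sum_k\omega(P_ku,\wt u)$. Using this boundedness together with
\eqref{eq:key} and $\|(L-\tau_k)\wt u\|\lesssim1/\varrho_k$, we get
\[
 |\omega(u,\wt u)|\lesssim\sum_k\varrho_k^2\min\{1,\ \eta_k+\delta_k/\varrho_k\} .
\]
The terms with $|\tau-\tau_k|>N$ contribute $O(1/N)$. The others are boundedly
many and tend to zero as $\tau\to\infty$. Thus $\omega(u,\wt u)\to0$. Also
$|(Vu,\wt u)|\lesssim\cM_V(\tau)\to0$ by \eqref{eq:parts}. Now \eqref{eq:omega}
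gives $[\xi,\wt\xi]=0$.
\end{proof}

\section{Bari $\ell^r$-property for self-adjoint boundary conditions}\label{sec:suf}

In this section the boundary conditions are self-adjoint, and $L_0:=L_U(0)$. The
spectrum of $L_U(Q)$ then lies in a horizontal strip. Indeed, an eigenvector $f$
satisfies $[\Gamma f,\Gamma f]=0$, which by \eqref{eq:form} and
Lemma~\ref{lem:Psi} is impossible for large $\Im\la$. The same applies to the
adjoint operator.

By variation of constants, the resolvent $(L_U(Q)-\la)^{-1}$ has the kernel
\begin{equation}\label{eq:G}
\begin{gathered}
 G_Q(x,t,\la)=\Phi_Q(x,\la)\bigl(\mathbf 1_{t<x}I-K_Q(\la)\bigr)\Phi_Q(t,\la)^{-1}iB,\\
 K_Q(\la):=\bigl(C+D\Phi_Q(1,\la)\bigr)^{-1}D\Phi_Q(1,\la).
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:G}
Fix $\eps,h>0$ and potentials $Q,\wt Q$. If $|\Im\la|\le h$,
$\dist(\la,\sigma(L_0))\ge\eps$ and $|\Re\la|$ is large, then the kernels $G_Q$
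and $G_{\wt Q}$ exist and are uniformly bounded, and
\[
 \sup_{x,t}|G_Q(x,t,\la)-G_{\wt Q}(x,t,\la)|\lesssim\cM_{Q-\wt Q}(\Re\la).
\]
\end{lemma}

\begin{proof}
Let $y=e^{iB\la x}c$ and $\zeta=U(y)=(C+De^{iB\la})c$. Choose $\xi$ with
$C\xi_0+D\xi_1=\zeta$ and $|\xi|\lesssim|\zeta|$. Put
$\phi=e^{iB\la x}((1-x)\xi_0+xe^{-iB\la}\xi_1)$. Then $y-\phi\in\dom L_0$ and
$\|\phi\|+\|(\cL_0-\la)\phi\|\lesssim|\zeta|$. Since $L_0$ is self-adjoint,
$\|y-\phi\|\le\eps^{-1}\|(\cL_0-\la)\phi\|$. Hence $|c|\lesssim\|y\|\lesssim|\zeta|$.

Thus $(C+De^{iB\la})^{-1}$ is bounded. By \eqref{eq:Phi}, so is
$(C+D\Phi_Q(1,\la))^{-1}$ for large $|\Re\la|$, and likewise for $\wt Q$. The
lemma now follows from \eqref{eq:G} and \eqref{eq:Phi}.
\end{proof}

\begin{proposition}\label{prop:suf}
The assertions of Theorem~\ref{th:A}(ii) hold.
\end{proposition}

\begin{proof}
The root vectors are complete by (F1). The eigenvalues of $L_0$ have multiplicity
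at most $n$, and its spectral projections are orthogonal. So
Lemma~\ref{lem:eta}(i) applies to $L_0$. Hence there are $\eps>0$ and points
$t_k\in[2k,2k+1]$, $k\in\mathbb Z$, with $\dist(t_k,\sigma(L_0))\ge\eps$.

Take $h\ge1$ such that the spectrum of $L=L_U(Q)$ lies in $|\Im\la|<h$. For large
$|k|$ let $P_k$ and $P_k^0$ be the Riesz projections of $L$ and $L_0$ for the
rectangle $t_k<\Re\la<t_{k+1}$, $|\Im\la|<h$. The finitely many remaining
eigenvalues form one more group, and empty groups are discarded.
Lemma~\ref{lem:G} with $\wt Q=0$ gives $\|P_k-P_k^0\|\to0$, so the ranks are
bounded.

The rectangle is symmetric about $\bR$. Therefore $P_k^*$ is the Riesz projection
of $L^*=L_U(Q^*)$ for the same rectangle. Lemma~\ref{lem:G} with $\wt Q=Q^*$ yields
\[
 \delta_k\lesssim\max_{[t_k,t_{k+1}]}\cM_V\lesssim\min_{[t_k,t_{k+1}]}\cM_V .
\]
Thus $\delta_k\to0$. For $r<\infty$ we get
$\sum\delta_k^r\lesssim1+\int_\bR\cM_V^r<\infty$ by \eqref{eq:CH}. It remains to
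apply Lemma~\ref{lem:proj}.

For strictly regular conditions, replace the rectangles by disjoint discs of a
fixed small radius centred at the large eigenvalues of $L_0$. By
Lemma~\ref{lem:G} these discs contain all but finitely many eigenvalues of $L$,
and each distant disc contains exactly one, which is simple. As above,
$\{\delta_k\}\in\ell^r$. For any unit eigenvector $f_k$ of such an eigenvalue the
biorthogonal vector is $P_k^*f_k$, and $\|f_k-P_k^*f_k\|\le\delta_k$. So every
normalized system of root vectors is a Bari $\ell^r$-sequence.
\end{proof}

\section{Properties of the imaginary part of the potential}\label{sec:V}

In this section the root vectors of $L=L_U(Q)$ form a Bari $\ell^r$-sequence with
parentheses for some $r<\infty$. We keep the notation of Section~\ref{sec:nec}.
By Proposition~\ref{prop:sa} the boundary conditions are self-adjoint. Thus
Section~\ref{sec:suf} applies, and $\omega(y,z)=2i(Vy,z)$ on $\dom L$. We write
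$e_1,\dots,e_n$ for the standard basis of $\bC^n$.

\begin{proposition}\label{prop:rigid}
If $r\le1$, then $V=0$.
\end{proposition}

\begin{proof}
Take $\psi\in C_0^\infty((0,1);\bC^n)$ and a scalar $\vartheta\in C_0^\infty(0,1)$
equal to $1$ on $\supp\psi$. Put
\[
 u=\vartheta\,\Phi_Q(\cdot,\tau)e_l,\qquad\phi=e^{ib_l\tau x}\Phi_Q(x,0)\psi(x).
\]
Then $\phi\in\dom L$ and $\|(L-\tau_k)\phi\|\lesssim1+|\tau|+|\tau-\tau_k|$. By
Lemma~\ref{lem:exp} and \eqref{eq:key},
\[
 |(Vu,\phi)|\lesssim(1+|\tau|)\,\delta^\sharp(\tau)
 +\sum_k\eta_k\varrho_k^2+\sum_k\delta_k\varrho_k .
\]
Both sums tend to zero as $\tau\to+\infty$, because $\eta_k\to0$ and
$\sum\delta_k<\infty$. Since $\delta^\sharp\in L^1(\bR)$, the first term tends to
zero along a sequence. On the other hand,
$(Vu,\phi)\to(Ve_l,\Phi_Q(\cdot,0)\psi)$ by \eqref{eq:Phi}. So this limit vanishes
for all $\psi$ and $l$, and $V=0$.
\end{proof}

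For the rest of the section, $1<r<\infty$ and (T) holds. Let $\fW$ be the Banach
algebra of Fourier transforms of finite measures on $\bR$, with the total
variation norm. Let $\fW_0$ be its closed subspace corresponding to $L^1(\bR)$.

Call an operator on vector functions on $\bR$ \emph{elementary} if it is built, by
finitely many sums and compositions, from affine changes of variable and
multiplications by constant matrices, by indicators of intervals or half-lines,
and by $C_0^\infty$-functions. Such an operator is bounded in $L^1(\bR)$. By
M.~Riesz's theorem on the Hilbert transform, on the Fourier side it extends
boundedly to $L^s(\bR)$ for every $1<s<\infty$.

Put $J=[1/4,3/4]$. By \emph{data} for a summable off-diagonal matrix $W$ we mean a
finite family of functions of $\tau$ of the following two kinds.
\begin{itemize}
\item[(1)] For each $j,l$ with $b_j\ne b_l$, the function
$\int_0^1W_{jl}(x)\vartheta(x)e^{i(b_l-b_j)\tau x}dx$, where
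$\vartheta\in C_0^\infty(0,1)$ is fixed and equals $1$ on $J$.
\item[(2)] For each pair $\xi,\wt\xi$ from a basis of $\cU$, the function
\begin{equation}\label{eq:bdata}
 \int_0^{1/4}\Bigl(\langle W(x)e^{iB\tau x}\xi_0,e^{iB\tau x}\wt\xi_0\rangle
 +\langle W(1-x)e^{-iB\tau x}\xi_1,e^{-iB\tau x}\wt\xi_1\rangle\Bigr)dx
\end{equation}
plus the Fourier transform of a fixed elementary operator applied to
$W\mathbf 1_J$.
\end{itemize}

\begin{lemma}\label{lem:rec}
The matrix $W$ is recovered from its data by the inverse Fourier transform
followed by an elementary operator independent of $W$.
\end{lemma}

\begin{proof}
The data (1) give $W\mathbf 1_J$, so we can isolate \eqref{eq:bdata}. Write
\eqref{eq:bdata} as $\int_\bR\kappa(t)e^{i\tau t}dt$. For $t>0$,
\[
 \kappa(t)=\langle X_0(t)\xi_0,\wt\xi_0\rangle+\langle X_1(t)\xi_1,\wt\xi_1\rangle .
\]
Here, with $\beta=|b_j-b_l|$,
\begin{align*}
 (X_0)_{jl}(t)&=\beta^{-1}(W_{jl}\mathbf 1_{[0,1/4]})(t/\beta)&&\text{for }b_j<b_l,\\
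 (X_1)_{jl}(t)&=\beta^{-1}(W_{jl}\mathbf 1_{[3/4,1]})(1-t/\beta)&&\text{for }b_j>b_l,
\end{align*}
and all other entries vanish. By (T), $X_0(t)$ and $X_1(t)$ are obtained from the
numbers $\kappa(t)$ by a constant linear map. For $t<0$ the two triangular shapes
are interchanged, and (T) for these shapes follows by taking adjoints. This
recovers the remaining entries.
\end{proof}

For $0<\eps<1$ choose an off-diagonal $Q_\eps$ with $\|Q_\eps\|_1\le\eps$ and
$Q-Q_\eps\in C^1$. Then $\cM_{Q-Q_\eps}=O(\varrho)$, with a constant depending on
$\eps$. Note that $\varrho\in L^r(\bR)$.

\begin{proposition}\label{prop:simple}
Suppose that, for all but finitely many $k$, the restriction of $L$ to $E_k$ is a
scalar $\la_k$. Then $V\in\cF_r$.
\end{proposition}

\begin{proof}
Let $\la=\tau+ih$. We have
\[
 C+De^{iB\la}=\bigl(C\Pi_++D\Pi_-+C\Pi_-e^{-iB\la}+D\Pi_+e^{iB\la}\bigr)
 \bigl(\Pi_++\Pi_-e^{iB\la}\bigr).
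\]
For large $h$ the first factor is close in $\fW$ to an invertible constant matrix,
and the second factor is invertible in $\fW$. Hence the entries of $K_0(\tau+ih)$
belong to $\fW$. Interchanging $\Pi_\pm$ gives the same for $K_0(\tau-ih)$. Fix
such an $h$, so large that also $|\Im\mu|\le h-1$ on the spectrum of $L$.

\textbf{Step 1. Test functions.} Put $A=L_0-\tau$. We use finitely many pairs
$u=e^{iB\tau x}a$, $\wt u=e^{iB\tau x}\wt a$ of two kinds.
\begin{itemize}
\item[(1)] $a=\vartheta_1e_l$ and $\wt a=ib_j\vartheta_2e_j$ for $b_j\ne b_l$. Here
$\vartheta_1,\vartheta_2\in C_0^\infty(0,1)$ are real, $\vartheta_2'=1$ on $J$, and
$\vartheta_1=1$ near $\supp\vartheta_2$.
\item[(2)] For $\xi,\wt\xi$ in a basis of $\cU$,
\[
 a=\chi(x)\xi_0+\chi(1-x)e^{-iB\tau}\xi_1,\qquad
 \wt a=iB\bigl(x\chi(x)\wt\xi_0+(x-1)\chi(1-x)e^{-iB\tau}\wt\xi_1\bigr).
\]
\end{itemize}
In case (2) we have $Au=0$ outside $J$, while $A\wt u=e^{iB\tau x}\wt\xi_0$ on
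$[0,1/4]$ and $A\wt u=e^{iB\tau(x-1)}\wt\xi_1$ on $[3/4,1]$. So in both cases
$u,\wt u\in\dom L_0^2$.

Put $w=(A^2+h^2)u$. For a potential $S$ define
\[
 y_S=(L_U(S)-\la)^{-1}w,\qquad z_S=(L_U(S^*)-\bar\la)^{-1}w,
\]
and define $\wt w,\wt y_S,\wt z_S$ from $\wt u$ in the same way. For off-diagonal
$W\in L^1$ let $\cD_SW$ be the family of the functions
\[
 \tau\mapsto(Wy_S,\wt y_S)-(Wz_S,\wt z_S),
\]
one for each pair. Since $y_0=(A+ih)u$ and $z_0=(A-ih)u$,
\[
 \cD_0W=2ih\bigl[(Wu,A\wt u)-(WAu,\wt u)\bigr].
\]
Up to the factor $2ih$, these are data for $W$, with $\vartheta=\vartheta_2'$. By
Lemma~\ref{lem:rec} there is a linear map $\mathcal S$, taking families $\varphi$
in $\fW_0$ to off-diagonal matrices in $L^1[0,1]$, such that
\begin{equation}\label{eq:S}
 \mathcal S\cD_0W=W,\qquad\|\mathcal S\varphi\|_1\lesssim\|\varphi\|_\fW,\qquad
 \|\wh{\mathcal S\varphi}\|_{L^r}\lesssim\|\varphi\|_{L^r}.
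\end{equation}

\textbf{Step 2. We show that $\cD_QV\in L^r$.} Omit the index $Q$ in $y$ and $z$.
By \eqref{eq:omega} for $L$ and for $L^*$,
\begin{align*}
 2i(Vy,\wt y)&=(w,\wt y)-(y,\wt w)+2ih(y,\wt y),\\
 -2i(Vz,\wt z)&=(w,\wt z)-(z,\wt w)-2ih(z,\wt z).
\end{align*}
Since $(w,\wt z)=(y,\wt w)$ and $(z,\wt w)=(w,\wt y)$, adding these identities gives
\[
 \cD_QV=h\bigl[(y,\wt y)-(z,\wt z)\bigr].
\]
The vectors $y,\wt y,z,\wt z$ are bounded by Lemma~\ref{lem:G}, and
Lemma~\ref{lem:exp} applies to them. Hence
\[
 \cD_QV=h\sum_k\bigl[(P_ky,P_k\wt y)-(P_k^*z,P_k^*\wt z)\bigr]+O(\delta^\sharp).
\]
If $L|_{E_k}=\la_k$, the $k$-th term equals
\[
 |\la_k-\la|^{-2}\bigl[(P_kw,P_k\wt w)-(P_k^*w,P_k^*\wt w)\bigr]
 =O(\delta_k\varrho_k^2).
\]
Each of the finitely many other terms is $O(\varrho_k^4)$. Thus
$\cD_QV=O(\delta^\sharp+\varrho)$, which lies in $L^r$.

\textbf{Step 3. Small potentials.} For functions $Y(x,\tau)$ put
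\[
 N(Y)=\sup_x\|Y(x,\cdot)\|_\fW+\sup_\tau\|Y(\cdot,\tau)\|_{\AC}.
\]
Clearly $N(e^{-iB\tau x}y_0)<\infty$. By \eqref{eq:G}, the equation
$y=y_0-(L_0-\la)^{-1}Q_\eps y$ for $y=y_{Q_\eps}$ becomes
$Y=e^{-iB\tau x}y_0-\mathcal TY$. Here $Y=e^{-iB\tau x}y$ and
\[
 (\mathcal TY)(x,\tau)=e^{-Bhx}\int_0^1\bigl(\mathbf 1_{t<x}I-K_0(\la)\bigr)
 e^{Bht}\,iB\,e^{-iB\tau t}Q_\eps(t)e^{iB\tau t}\,Y(t,\tau)\,dt .
\]
The exponentials $e^{i\alpha\tau}$ have norm one in $\fW$. So
$N(\mathcal TY)\lesssim\eps N(Y)$. For small $\eps$ the Neumann series shows that
$y_{Q_\eps}$ exists for all $\tau$, and that
$N(e^{-iB\tau x}(y_{Q_\eps}-y_0))\lesssim\eps$. The same holds for $\wt y$, $z$ and
$\wt z$. Consequently, using \eqref{eq:parts} for the second estimate,
\begin{equation}\label{eq:small}
 \|(\cD_{Q_\eps}-\cD_0)W\|_\fW\lesssim\eps\|W\|_1,\qquad
 |(\cD_{Q_\eps}-\cD_0)W|\lesssim\eps\,\cM_W .
\end{equation}
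If $W\in L^2$, then $(\cD_{Q_\eps}-\cD_0)W$ lies in $\fW\cap L^2\subset\fW_0$ by
\eqref{eq:CH}. By density, it lies in $\fW_0$ for every off-diagonal $W\in L^1$.

\textbf{Step 4. Conclusion.} Put $\mathcal K=\mathcal S(\cD_{Q_\eps}-\cD_0)$. By
\eqref{eq:S}, \eqref{eq:small} and \eqref{eq:CH}, we can fix $\eps$ so that
$\|\mathcal K\|\le1/2$ on the off-diagonal matrices of $L^1$, and also on those of
the Banach space $\cF_r$ with the norm $\|W\|_1+\|\wh W\|_{L^r}$.

Lemma~\ref{lem:G} gives $\cD_{Q_\eps}V-\cD_QV=O(\varrho)$. By Step 2,
$\cD_{Q_\eps}V\in L^r$. Hence $(I+\mathcal K)V=\mathcal S\cD_{Q_\eps}V\in\cF_r$.
Since $I+\mathcal K$ is injective on $L^1$ and surjective on $\cF_r$, we conclude
that $V\in\cF_r$.
\end{proof}

For general parentheses the diagonal terms in Step 2 need not cancel. We make them
small instead, by testing at two distant frequencies.

\begin{proposition}\label{prop:par}
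If $V\in\cF_s$ for some $s<\infty$, then $V\in\cF_r$.
\end{proposition}

\begin{proof}
Since $\wh V$ is bounded, we may assume that $s>r$. For $0<\kappa\le1$ put
\[
 \|\varphi\|_{(\kappa)}:=\inf\{\|\varphi_1\|_{L^s}+\kappa\|\varphi_2\|_{L^r}:
 \varphi=\varphi_1+\varphi_2\},
\]
and sum over the entries for matrices and families. This norm is monotone in
$|\varphi|$ and translation invariant. A sublinear operator bounded in $L^s$ and in
$L^r$ is bounded in it uniformly in $\kappa$. In particular, \eqref{eq:CH} holds
for this norm. Note that $\|\wh V\|_{(\kappa)}<\infty$.

Let $H\ge1$. Take a real $\vartheta\in C_0^\infty(0,1)$ equal to $1$ on $J$, and
consider the pairs
\[
 u=\vartheta\Phi_Q(\cdot,\tau)e_l,\quad\wt u=\vartheta\Phi_Q(\cdot,\tau+H)e_j,
 \qquad\text{and}\qquad
 u=u_\xi(\cdot,\tau),\quad\wt u=u_{\wt\xi}(\cdot,\tau+H).
\]
Here $b_j\ne b_l$, and $\xi,\wt\xi$ run over a basis of $\cU$. Let $F_Q(\tau)$ be
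the family of the numbers $(Vu,\wt u)$. Let $F_S$ be the same family with $\Phi_S$
in place of $\Phi_Q$, the matrix $V$ being unchanged. In this proof the implied
constants do not depend on $\eps$, $H$ or $\kappa$, except as shown by subscripts.

We have $\omega(u,\wt u)=((L-\tau)u,\wt u)-(u,(L-\tau)\wt u)$. Applying
\eqref{eq:pars} to both terms, we get
\[
 (Vu,\wt u)=\sum_k(VP_ku,P_k\wt u)+O_H(\delta^\sharp(\tau)).
\]
Put $\pi_H(t)=\varrho(t)^2\varrho(t+H)^2$. By \eqref{eq:parts}, \eqref{eq:lip} and
Lemma~\ref{lem:exp}, the $k$-th term is $O(\cM_V(\tau_k)\pi_H(\tau-\tau_k))$. By
Lemma~\ref{lem:eta}(i) the sum is therefore $O((\cM_V*\pi_H)(\tau))$. Since
$\|\pi_H\|_{L^1}\lesssim H^{-2}$ and $\delta^\sharp\in L^r$,
\begin{equation}\label{eq:F1}
 \|F_Q\|_{(\kappa)}\lesssim H^{-2}\|\wh V\|_{(\kappa)}+O_H(\kappa).
\end{equation}

Put $W=e^{-iBHx}V$. The entries of $\wh W$ are translates of those of $\wh V$.
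Lemma~\ref{lem:Phi} and \eqref{eq:parts} give
\begin{equation}\label{eq:F2}
 F_Q-F_{Q_\eps}=O_{\eps,H}(\varrho),\qquad|F_{Q_\eps}-F_0|\lesssim\eps\,\cM_W .
\end{equation}
Finally, $F_0$ consists of data for $W$, with one difference. In the data of kind
(2), $W$ is multiplied on $[1/2,1]$ by the constant diagonal unitary matrix
$e^{iBH}$. This only inserts unimodular constants into the proof of
Lemma~\ref{lem:rec}. Hence $\|\wh V\|_{(\kappa)}\lesssim\|F_0\|_{(\kappa)}$.
Together with \eqref{eq:F1} and \eqref{eq:F2}, this yields
\[
 \|\wh V\|_{(\kappa)}\lesssim(\eps+H^{-2})\|\wh V\|_{(\kappa)}+O_{\eps,H}(\kappa).
\]
Fix $\eps$ small and $H$ large. Then $\|\wh V\|_{(\kappa)}=O(\kappa)$ as
$\kappa\to0$. Thus $\wh V$ is the $L^s$-limit of a sequence bounded in $L^r$, and
$\wh V\in L^r$ by Fatou's lemma.
\end{proof}

\section{The proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{th:A}]
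Combine Propositions~\ref{prop:sa} and~\ref{prop:suf}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:B}]
In both parts sufficiency is Theorem~\ref{th:A}(ii). For necessity, note first
that in part (i), by (F2), a Bari $\ell^r$-sequence of root vectors is one with
parentheses in which all but finitely many $E_k$ are one-dimensional. So in both
parts the boundary conditions are self-adjoint by Theorem~\ref{th:A}(i).

Next we check that (T) then holds whenever $B$ has the form \eqref{eq:two}. In this
case $X_0=\Pi_-X_0\Pi_+$ and $X_1=\Pi_+X_1\Pi_-$, so
\[
 \langle X_0\xi_0,\wt\xi_0\rangle+\langle X_1\xi_1,\wt\xi_1\rangle
 =\langle(X_0+X_1)\xi^{\rm in},\wt\xi^{\rm out}\rangle .
\]
Both $\xi^{\rm in}$ and $\wt\xi^{\rm out}$ range over all of $\bC^n$. Hence
$X_0+X_1=0$, and $X_0=X_1=0$.

Now $V\in\cF_r$ follows from Proposition~\ref{prop:simple} in part (i), and from
Proposition~\ref{prop:par} in part (ii).
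\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:C}]
A self-adjoint $L_U(Q)$ has an orthonormal basis of eigenvectors, and its
multiplicities do not exceed $n$. The converse follows from
Propositions~\ref{prop:sa} and~\ref{prop:rigid}.
\end{proof}

Theorem~\ref{th:intro} is the case $r=2$ of Theorems~\ref{th:A} and~\ref{th:B},
since $\cF_2=L^2$ and $L^p\subset\cF_{p'}$ for $1<p\le2$.

\section{Application to $2\times2$ systems}

Let $n=2$ and $b_1<0<b_2$, as in \cite{Lu}, and let the boundary conditions be
self-adjoint and strictly regular. By Theorem~\ref{th:B}(i), the normalized root
vectors form a Bari basis exactly when $Q_{12}-\overline{Q_{21}}\in L^2[0,1]$.

\begin{example}
Let $Q_{12}=x^{-\alpha}$ with $0<\alpha<1$, and $Q_{21}=0$. Then
$|\wh Q_{12}(\tau)|$ is of exact order $|\tau|^{\alpha-1}$ at infinity. Hence the
root vectors form a Bari $\ell^r$-sequence if and only if $r>1/(1-\alpha)$. In
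particular, they form a Bari basis if and only if $\alpha<1/2$.
\end{example}

If $b_1$ and $b_2$ have the same sign, singularities of $Q$ at the two endpoints
can cancel each other. The next example shows that Theorem~\ref{th:B} is false
without (T).

\begin{example}\label{ex:cancel}
Let $B=\diag(1,4)$, and take the boundary conditions
\[
 U_1(y):=y_2(0)-2y_1(1)=0,\qquad U_2(y):=y_2(1)-2y_1(0)=0 .
\]
They are self-adjoint. They are also strictly regular, since $L_0$ has the simple
eigenvalues $\la_k=2\pi k/5$. Its eigenvectors
$f_k^0=(e^{i\la_kx},\,2e^{i\la_k}e^{4i\la_kx})$ are orthogonal and have norm
$\sqrt5$.

Put $q(x)=x^{-1/2}\mathbf 1_{(0,1/2)}(x)$, $Q_{12}(x)=q(x)$ and
$Q_{21}(x)=-q(1-x)$. Then $Q-Q^*$ lies in $L^p$ for $p<2$ but not in $L^2$. Let
$F(x,\la)=\int_x^1q(t)e^{3i\la t}dt$, which vanishes for $x\ge1/2$. The general
solution of \eqref{eq:sys} is
\[
 y_1=e^{i\la x}\bigl(c_1+ic_2F(x,\la)\bigr),\qquad
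 y_2=e^{4i\la x}\bigl(c_2+4ic_1e^{-3i\la}F(1-x,\la)\bigr).
\]
For this solution,
\[
 U_1(y)=c_2-2c_1e^{i\la},\qquad
 U_2(y)=c_2e^{4i\la}-2c_1-2iF(0,\la)\,U_1(y).
\]
So $L_U(Q)$ has the same simple eigenvalues $\la_k$. Its eigenvectors satisfy
$|f_k-f_k^0|\lesssim|F(x,\la_k)|+|F(1-x,\la_k)|$. By Bessel's inequality,
\[
 \sum_k\|f_k-f_k^0\|^2\lesssim\int_0^{1/2}\!\!\int_x^{1/2}q(t)^2\,dt\,dx<\infty .
\]
The system $\{f_k\}$ is minimal, and it is complete by (F1). By Bari's theorem
\cite[Chapter VI]{GK}, after normalization it is a Bari basis, although
$Q-Q^*\notin L^2$.
\end{example}

\end{document}
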